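\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Lifting chain complexes over a localization]
{Lifting chain complexes over a noncommutative localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ranicki's lifting theorem for chain
complexes over a stably flat Cohn localization $A\to\sigma^{-1}A$. The same
construction gives the localization exact sequence in quadratic $L$-theory,
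and the symmetric one when $\sigma^{-1}A$ also has finite flat dimension.
An example shows that injectivity and stable flatness alone do not suffice
for the symmetric sequence.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be a ring and $\sigma$ a set of morphisms of f.g.\ projective left
$A$-modules. The Cohn localization $A\to B=\sigma^{-1}A$ is the universal ring
morphism which makes them invertible. It is \emph{stably flat} if
$\Tor^A_i(B,B)=0$ for $i\geq1$. We write $X_B=B\otimes_AX$, and call $P_B$
\emph{induced} when $P$ is f.g.\ projective. A \emph{finite} complex is a
bounded complex of f.g.\ projective modules. An \emph{$(A,\sigma)$-module} is
the cokernel of an injective morphism of f.g.\ projective $A$-modules which
becomes invertible over $B$.

Ranicki \cite[Theorem 0.1]{R} proved that, for an injective stably flat
localization, every bounded complex of induced modules lifts to $A$ up to
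chain equivalence, with no increase in dimension. Our main purpose is to give
a simple proof of this theorem. In \S1 we obtain it in a slightly sharper form.

\begin{theorem}\label{A}
Suppose that $\Tor^A_i(B,B)=0$ for $2\leq i\leq n-1$. Then every complex
\[ C:\quad 0\to C_n\to\dots\to C_0\to0 \]
of induced $B$-modules is chain equivalent to $D_B$, for a finite $A$-module
complex $D$ in degrees $0,\dots,n$. For a stably flat localization this
applies to all $n$.
\end{theorem}

The proof in \cite{R} rests on the description in \cite{NR} of the perfect
derived category of $B$ as the idempotent completion of a Verdier quotient.
A $K_0$ argument then gives a lift of unknown length, which is shortened using
results of \cite{N}. We need none of these steps. To lift a cycle of degree
$k$ from $D_B$ to $D$, it is enough to attach copies of the morphisms in
$\sigma$ to $D$ in degrees at most $k+1$. So $C$ can be lifted one module at a
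time, and the lift has the right dimension from the start.

In \S2 we turn to the $L$-theory theorem stated in the introduction of
\cite{R} (Theorems \ref{Gamma} and \ref{torsion} below). Symmetric $L$-groups
are taken in their $4$-periodic version.

\begin{theorem}\label{B}
Let $A$ have an involution, let $\sigma$ be closed under duals, and let $I$ be
the image of $K_0(A)\to K_0(B)$.

{\rm(i)} There is an exact sequence
\[ \dots\to L_n(A)\to L_n^I(B)\to L_n(A,\sigma)\to L_{n-1}(A)\to\cdots. \]

{\rm(ii)} If $B$ is stably flat and has finite flat dimension over $A$, there
is an exact sequence
\[ \dots\to L^n(A)\to L^n_I(B)\to L^n(A,\sigma)\to L^{n-1}(A)\to\cdots. \]

{\rm(iii)} If $A\to B$ is injective, then $L_n(A,\sigma)$ and $L^n(A,\sigma)$
are the cobordism groups of $n$-dimensional quadratic and symmetric Poincar\'e
complexes of $(A,\sigma)$-modules.
\end{theorem}

Part (ii) is weaker than the statement in \cite{R}, which assumes only stable
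flatness. That statement is false, as we show in \S3.

\begin{theorem}\label{C}
There is an injective stably flat localization $A\to B$ of a ring with
involution, with $\sigma$ closed under duals, for which
$L^1(A,\sigma)\to L^0(A)\to L^0_I(B)$ is not exact. This holds for both the
periodic and the nonperiodic symmetric $L$-groups.
\end{theorem}

The infinite complex used in \S1 is a cellular model, built by the small
object argument, of the complex $E(C)$ of Vogel \cite{V82}. The link between
its homology and stable flatness is due to Neeman and Ranicki \cite{NR}, and
Dwyer \cite{D} gave a homotopy-theoretic treatment close to Proposition
\ref{key}. Krause \cite[\S14]{K} reduces the lifting of complexes to the
lifting of maps, and Bondarko and Sosnilo \cite{BS} study the Verdier quotient
by means of weight structures. The simplification here comes from keeping
track of the degrees of the attached cells, which makes the quotient category
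unnecessary.

Theorem \ref{B}(i) is due to Vogel \cite{V80,V82}; it is quoted in \cite{R}
and proved here. Our proof of (iii) follows the method of \cite{V80,R}. For
Ore localizations see \cite{R81}. Calm\`es et al.\ \cite{CDH} study
localizations of ring spectra, and note that the symmetric theory needs
conditions which the quadratic theory does not.

\section{Lifting chain complexes}

We start with two standard consequences of the universal property of $B$.

\begin{lemma}\label{local}
{\rm(i)} An $A$-module $M$ is the restriction of a $B$-module if and only if
$s^*:\Hom_A(Q,M)\to\Hom_A(P,M)$ is bijective for every $s:P\to Q$ in $\sigma$.
We call such a module \emph{local}.

{\rm(ii)} We have $b\otimes1=1\otimes b$ in $B\otimes_AB$ for all $b\in B$.
Hence $M\cong B\otimes_AM$ for every $B$-module $M$.
\end{lemma}

\begin{proof}
(i) For a $B$-module $M$ we have $\Hom_A(P,M)=\Hom_B(P_B,M)$, so $s^*$ is
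bijective. Conversely, for f.g.\ projective $P$ there is a natural isomorphism
\[ \End_\Z(M)\otimes_AP\cong\Hom_\Z(\Hom_A(P,M),M). \]
So if every $s^*$ is bijective, then $A\to\End_\Z(M)$ inverts $\sigma$ and
factors through $B$.

(ii) The maps $b\mapsto(b,0)$ and $b\mapsto(b,b\otimes1-1\otimes b)$ are ring
morphisms to the square-zero extension $B\oplus(B\otimes_AB)$. They agree on
$A$, so they are equal.
\end{proof}

\begin{construction}
Let $X$ be a complex of projective $A$-modules in degrees $\geq0$. Suppose
given $i\geq0$, a morphism $s:P\to Q$ in $\sigma$, and maps
\[ g:P\to X_i,\quad h:Q\to X_{i-1}\qquad\text{with}\quad dg=hs,\quad dh=0. \]
Enlarge $X$ by adding $Q$ in degree $i$ and $P$ in degree $i+1$, with
\[ d|_Q=h,\qquad d|_P=s-g. \]
We say that a \emph{pair of degree $i$} has been attached. The quotient by
$X$ is the complex $s:P\to Q$, so the homology of $X_B$ is unchanged.
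An \emph{expansion} of $X$ is the result of finitely many successive attachments.

For a finite complex $D$ in degrees $\geq0$, put $E^0=D$, and obtain $E^{j+1}$
from $E^j$ by attaching one pair for every choice of $(i,s,g,h)$. The
\emph{hull} of $D$ is $E=\bigcup_jE^j$. The inclusion $D_B\to E_B$ is a
homology equivalence.
\end{construction}

\begin{lemma}\label{hull}
{\rm(i)} The modules $H_k(E)$ are local.

{\rm(ii)} Any finite set of elements of $E$ of degrees $\leq k$ lies in an
expansion $D'\subset E$ of $D$ which uses only pairs of degree $\leq k$.
\end{lemma}

\begin{proof}
(i) Let $s:P\to Q$ be in $\sigma$. A map from $P$ or $Q$ to $H_k(E)$ lifts to
the cycles, and a map from either to $E$ lands in some $E^j$. If $g:P\to E_k$
takes values in cycles, the pair attached by $(k,s,g,0)$ makes $g$ homologous
to a map factoring through $s$ and a module $Q$ of cycles. So $s^*$ is onto.
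If $h:Q\to E_k$ takes values in cycles and $hs=dg$, the pair attached by
$(k+1,s,g,h)$ makes $h$ a boundary. So $s^*$ is injective.

(ii) The given elements involve finitely many pairs, all of degree $\leq k$.
The attaching maps of each of these involve finitely many pairs from earlier
stages, again of degree $\leq k$. Use induction on the stage.
\end{proof}

\begin{prop}\label{key}
Let $K$ be the mapping cone of $E\to E_B$. Its homology modules are local. If
$\Tor_i^A(B,B)=0$ for $1\leq i\leq m$, then $H_i(K)=0$ for $i\leq m$. In
particular $H_m(E)\to H_m(E_B)$ is onto.
\end{prop}

\begin{proof}
The homology modules of $E$ and $E_B$ are local. So are those of $K$, by the
five lemma applied to the maps $s^*$.

Let $F$ be a free resolution of $B$ as a right $A$-module, and let $N$ be the
cone of $F\to F\otimes_AB$. By Lemma \ref{local}(ii) and the hypothesis, $N$
has no homology in degrees $\leq m$. Since $E$ consists of projectives in
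degrees $\geq0$, the same holds for $N\otimes_AE\cong F\otimes_AK$. On the
other hand, if $H_i(K)$ is the lowest nonzero homology module of $K$, then
\[ H_i(F\otimes_AK)=B\otimes_AH_i(K)=H_i(K)\neq0. \]
Thus $i>m$.
\end{proof}

\begin{remark}\label{tor1}
The hypothesis always holds for $m=1$. This is well known \cite{S}, and is
seen as follows. If $E$ is the hull of $A$, then
$H_0(E)=B\otimes_AH_0(E)=H_0(E_B)=B$. So $E_1\to E_0$ begins a projective
resolution of $B$, and $\Tor_1^A(B,B)$ is a quotient of $H_1(E_B)=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{A}]
We use induction on $n$, the case $n=0$ being trivial. There is then a finite
complex $D$ in degrees $0,\dots,n-1$ and a chain equivalence
$u:C_{\leq n-1}\to D_B$. Write $C_n=P_B$, and regard $P$ as a complex in degree
$n-1$. Then $C$ is equivalent to the cone of $ud_n:P_B\to D_B$.

Let $E$ be the hull of $D$. By Proposition \ref{key}, the $(n-1)$-cycles of $E$
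map onto $H_{n-1}(E_B)=H_{n-1}(D_B)$. As $P$ is projective, the map
$P\to H_{n-1}(D_B)$ defined by $ud_n$ lifts to a chain map $v:P\to E$. By
Lemma \ref{hull}(ii), $v$ lands in an expansion $D'$ of $D$ by pairs of degree
$\leq n-1$. So $D'$ is a finite complex in degrees $0,\dots,n$.

The inclusion $D_B\to D'_B$ is a chain equivalence. The chain maps
$v_B,\,ud_n:P_B\to D'_B$ agree in homology, so they are homotopic. Hence
$C\simeq\cone(v)_B$, and $\cone(v)$ is a finite complex in degrees $0,\dots,n$.
\end{proof}

\section{Algebraic $L$-theory}

\begin{hypothesis}
In this section $A$ has an involution and $\sigma$ is closed under duals, so
that $B$ inherits the involution. We fix a central unit $\epsilon$ with
$\bar\epsilon=\epsilon^{-1}$, and omit it from the notation.
\end{hypothesis}

Let $W$ be the standard free $\Z[\Z_2]$-resolution of $\Z$, and let $\Z_2$ act
on $C\otimes_AC$ by $\epsilon$-transposition. An $n$-dimensional symmetric or
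quadratic structure on $C$ is an element of
\[ Q^n(C)=H_n(\Hom_{\Z[\Z_2]}(W,C\otimes_AC))\quad\text{or}\quad
   Q_n(C)=H_n(W\otimes_{\Z[\Z_2]}(C\otimes_AC)). \]
From now on ``$n$-dimensional'' refers only to the structure: the finite
complex $C$ may occupy any degrees. This is how the relative groups are
defined in \cite{R}, and we use it for all terms of the exact sequences. It
gives the usual quadratic groups and the $4$-periodic symmetric groups.

The group $L^n(A,\sigma)$ is the cobordism group of $(n-1)$-dimensional
symmetric Poincar\'e complexes $C$ over $A$ with $C_B\simeq0$. The group
$\Gamma^n$ is the cobordism group of $n$-dimensional symmetric complexes over
$A$ which become Poincar\'e over $B$. In $L^n_I(B)$ all complexes have
projective class in $I$. Lower indices denote the quadratic versions.

We use four standard facts, none of which involves the lifting problem.
\begin{enumerate}
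\item[(a)] There is an exact sequence
\[ \dots\to L^n(A)\to\Gamma^n\to L^n(A,\sigma)\to L^{n-1}(A)\to\cdots, \]
and a quadratic analogue \cite[Proposition 3.9]{R92}.
\item[(b)] Algebraic surgery on an $(n+1)$-dimensional pair $f:C\to Y$ replaces
$C$ by a complex $C'$ such that $\Sigma C'$ is the cone of the duality map
$Y^{n+1-*}\to\cone(f)$. It commutes with change of rings and preserves the
class in $\Gamma_n$ \cite[\S1]{R92}.
\item[(c)] The quadratic groups satisfy $L_n(\epsilon)=L_{n+2}(-\epsilon)$, and
so do the groups $\Gamma_n$. For $n\geq0$, $L_n^I(B)$ can be computed using
complexes in degrees $[0,n]$ and null-cobordisms in degrees $[0,n+1]$
\cite[\S\S4,9]{R80}.
\item[(d)] A finite $B$-module complex in degrees $[k,l]$, with $k<l$ and class
in $I$, is equivalent to a complex of induced modules in the same degrees. (Add
elementary complexes to make all modules but the top one free. The top module
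is then stably induced, and one more addition suffices.)
\end{enumerate}

Let $D$ be a finite complex in degrees $\geq k$. We form its hull $E$ using
pairs of degree $\geq k$, and let $D'$ run over the directed set of expansions
of $D$ in $E$. We identify each $D'_B$ with $D_B$ up to equivalence.

\begin{lemma}\label{Q}
Suppose that $\Tor_i^A(B,B)=0$ for $1\leq i\leq m$, where $m\leq\infty$.

{\rm(i)} Let $C$ be finite, with $C_B$ equivalent to a finite complex in
degrees $\leq k+m$. Then every chain map $C_B\to D_B$ is induced, up to
homotopy, by a chain map $C\to D'$.

{\rm(ii)} The map $\varinjlim Q_r(D')\to Q_r(D_B)$ is onto for $r\leq2k+m$ and
injective for $r<2k+m$.

{\rm(iii)} If $m=\infty$ and $B$ has finite flat dimension, then
$\varinjlim Q^r(D')\to Q^r(D_B)$ is bijective for all $r$.
\end{lemma}

\begin{proof}
By Proposition \ref{key}, the homology modules of $K=\cone(E\to E_B)$ are
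$B$-modules and vanish in degrees $\leq k+m$.

(i) The groups $H^i(C;H_i(K))=H^i(C_B;H_i(K))$ all vanish. Hence the group
$[C,K]$ of homotopy classes is zero, and $[C,E]\to[C,E_B]$ is onto.

(ii) The map $E\otimes_AE\to E_B\otimes_BE_B=E\otimes_AE_B$ has cone
$E\otimes_AK$, which has no homology in degrees $\leq2k+m$. This remains so
after tensoring with $W$. Finally, $Q_r$ commutes with direct limits.

(iii) Now $E\to E_B$ is a homology equivalence, so $E$ is a projective
resolution of $D_B$ over $A$. For large $N$ the module $M=E_N/dE_{N+1}$ is
therefore flat, and $E$ maps by a homology equivalence to the bounded flat complex
\[ \bar E:\quad M\to E_{N-1}\to\dots\to E_k. \]
The homology equivalences $\bar E\to\bar E_B\leftarrow D_B$ give
$Q^r(\bar E)\cong Q^r(D_B)$.

By Lazard's theorem $M$ is a direct limit of f.g.\ free modules, so $\bar E$ is
a direct limit of finite complexes $X$ in degrees $[k,N]$. In this fixed range
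of degrees $Q^r$ commutes with direct limits. Thus every class in $Q^r(\bar E)$
comes from some $X$. Likewise, a class in $Q^r(D')$ which dies in $\bar E$ dies
in some $X$ through which $D'\to\bar E$ factors. Since
$[Y,\bar E]=[Y,E]=\varinjlim[Y,D']$ for every finite $Y$, the result follows.
\end{proof}

\begin{lemma}\label{pair}
Let $(C,\psi)$ be an $n$-dimensional complex over $A$, and $f:C\to D$ a chain
map. Suppose that the comparison map of $Q$-groups in Lemma \ref{Q} is
injective for $r=n$ and onto for $r=n+1$. Then every pair
$(f_B,(\delta\psi,\psi))$ over $B$ is induced, up to equivalence, by a pair
$C\to D'$ with boundary $(C,\psi)$. This holds in both the symmetric and the
quadratic case.
\end{lemma}

\begin{proof}
The chain $\delta\psi$ is a null-homology over $B$ of the image of $\psi$. By
injectivity, this image has a null-homology $\chi$ over $A$ in some $D'$. The
difference $\delta\psi-\chi_B$ is a cycle. By surjectivity, after enlarging
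$D'$ we can add a cycle to $\chi$ to make the difference a boundary.
\end{proof}

By (a), parts (i) and (ii) of Theorem \ref{B} follow from the next result.

\begin{theorem}\label{Gamma}
The map $\Gamma_n\to L_n^I(B)$ is always bijective. The map
$\Gamma^n\to L^n_I(B)$ is bijective if $B$ is stably flat and has finite flat
dimension.
\end{theorem}

\begin{proof}
In the symmetric case, a Poincar\'e complex over $B$ lifts by (d), Theorem
\ref{A} and Lemma \ref{Q}(iii). A null-cobordism lifts by these together with
Lemmas \ref{Q}(i) and \ref{pair}. This gives surjectivity and injectivity. The
same argument covers the quadratic case when $B$ is stably flat.

In the general quadratic case we may assume $n\in\{0,1\}$ by (c), and we take
$m=1$ by Remark \ref{tor1}. Each class in $L_n^I(B)$ is represented by a
complex of induced modules in degrees $[0,1]$. The complex lifts by Theorem
\ref{A} and its structure by Lemma \ref{Q}(ii). This proves surjectivity.

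For injectivity we use the following case $k=n$ of Theorem \ref{A} and Lemmas
\ref{Q} and \ref{pair}.
\begin{itemize}
\item[$(*)$] If $(C,\psi)$ is $n$-dimensional and $C_B$ is equivalent to a
finite complex in degrees $\leq1$, then every pair $C_B\to Y$, with $Y$ induced
and in degrees $[n,n+1]$, lifts to a pair with boundary $(C,\psi)$.
\end{itemize}
Let $(C,\psi)$ lie in the kernel. The image of $\psi$ in the quotient complex
$C_{>n}$ is zero for degree reasons. After surgery on $(C\to C_{>n},(0,\psi))$
we may assume that $C$ lies in degrees $\leq n$. By Poincar\'e duality $C_B$ is
then equivalent to a complex in degrees $[0,n]$. So it bounds a Poincar\'e pair
$C_B\to Y$, with $Y$ induced and in degrees $[0,n+1]$. If $n=0$, $(*)$ finishes
the proof.

If $n=1$, use $(*)$ to lift the composite pair $C_B\to Y\to Y_{>0}$, and let
$C'$ be the effect of surgery on the lift. By (b), $\Sigma C'_B$ is the cone of
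\[ (Y_{>0})^{2-*}\to Y^{2-*}\simeq\cone(C_B\to Y)\to\cone(C_B\to Y_{>0}). \]
The two arrows have cones $\Sigma^2Y_0^*$ and $\Sigma Y_0$. Hence
$C'_B\simeq Y_0\oplus\Sigma Y_0^*$, with zero differential. The duality map of
this complex is an isomorphism, so its projection to $\Sigma Y_0^*$, with zero
relative structure, is a Poincar\'e pair. This pair lifts by $(*)$, and
therefore $[C]=[C']=0$ in $\Gamma_1$.
\end{proof}

\begin{hypothesis}
For the rest of this section $A\to B$ is injective.
\end{hypothesis}

A morphism of f.g.\ projectives which is invertible over $B$ is now injective.
The $(A,\sigma)$-modules are closed under extensions and under the duality
$M^\wedge=\Ext^1_A(M,A)$. Their resolutions give natural identifications
\[ \Tor_1^A(M,N)=\Hom_A(M^\wedge,N),\qquad M\otimes_AN=\Ext^1_A(M^\wedge,N). \]
Call a bounded complex $T$ of $(A,\sigma)$-modules a \emph{torsion complex}.
Structures on $T$ are defined using the degreewise complex $\Tor_1^A(T,T)$ in
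place of $C\otimes_AC$. A structure is Poincar\'e if its duality map is a
homology equivalence, and similarly for pairs.

A torsion complex $T$ has a finite resolution $C$, and $C_B\simeq0$. Since the
higher $\Tor$ groups vanish, truncation gives a natural equivariant triangle
\begin{equation}\label{tri}
\Sigma\Tor_1^A(T,T)\to C\otimes_AC\to T\otimes_AT.
\end{equation}
Thus an $n$-dimensional $\epsilon$-structure on $T$ gives an
$(n+1)$-dimensional $(-\epsilon)$-structure on $C$, that is, an
$(n-1)$-dimensional $\epsilon$-structure on $\Sigma^{-1}C$. As $\Sigma C^*$
resolves $T^\wedge$, the duality maps agree in the derived category. So one
structure is Poincar\'e exactly when the other is, and likewise for pairs.

\begin{theorem}\label{torsion}
This construction identifies the cobordism groups of $n$-dimensional symmetric
and quadratic Poincar\'e torsion complexes with $L^n(A,\sigma)$ and
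$L_n(A,\sigma)$.
\end{theorem}

\begin{proof}
An \emph{enlargement} of $T$ will mean an inclusion $T\subset T'$ of torsion
complexes which is a homology equivalence. If $M$ is an $(A,\sigma)$-module,
any class in $\Ext^1_A(M,T_r)$ dies in an enlargement. Indeed, represent it by
$0\to T_r\to N\to M\to0$, and replace $T_r$ by $N$ and $T_{r-1}$ by the pushout
$N\oplus_{T_r}T_{r-1}$. The quotient $T'/T$ is the complex $1:M\to M$.

\emph{Structures.} It follows that any finite subset of $T\otimes_AT$ dies in
an enlargement. Hence so does any class in its $\Z_2$-hyperhomology or
$\Z_2$-hypercohomology. By \eqref{tri}, every structure on $C$ comes from one
on an enlargement of $T$, and a structure on $T$ which vanishes on $C$ vanishes
on an enlargement. The proof of Lemma \ref{pair} extends this to structures on
pairs with given boundary.

\emph{Maps.} For torsion complexes $T$ and $U$ there is a natural triangle
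\[ \Hom_A(T,U)\to\mathrm{R}\!\Hom_A(T,U)\to\Sigma^{-1}\Ext^1_A(T,U), \]
whose outer terms are formed degreewise. So every morphism $T\to U$ in the
derived category is represented by a chain map to an enlargement of $U$. In
particular, the finite complexes which resolve torsion complexes are closed
under suspension, desuspension and mapping cones.

\emph{Objects.} We claim that every finite $Z$ with $Z_B\simeq0$ resolves a
torsion complex. Let $Z$ lie in degrees $[0,l]$. The claim is clear for
$l\leq1$. For $l\geq2$ choose a section $\gamma$ of $d:(Z_1)_B\to(Z_0)_B$.
Lifting $\gamma$ to an expansion of the module $Z_1$ by pairs of degree $0$
(Lemma \ref{hull}(ii) and Proposition \ref{key}) gives Cramer's rule
\[ \gamma=c+at^{-1}b, \]
where $c:Z_0\to Z_1$, $a:P\to Z_1$, $b:Z_0\to Q$ and $t:P\to Q$ are defined
over $A$, and $t_B$ is invertible. Let $X$ be the complex in degrees $1$ and $0$
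\[ P\oplus Z_0\to Z_0\oplus Q,\qquad(p,x)\mapsto(d(ap+cx),\,tp-bx). \]
Since $d\gamma=1$, we have $X_B\simeq0$. The map $(p,x)\mapsto ap+cx$ and the
projection to $Z_0$ form a chain map $X\to Z$ which is onto in degree $0$. Its
cone is therefore equivalent to a finite complex in degrees $[1,l]$, and the
claim follows by induction.

These three steps show that every $B$-contractible Poincar\'e complex comes
from a torsion Poincar\'e complex. They also show that every $B$-contractible
cobordism between the resolutions of two torsion Poincar\'e complexes comes
from a torsion cobordism.
\end{proof}

\section{A counterexample in symmetric $L$-theory}

The proof of the symmetric sequence in \cite{R} uses, in our notation, the
identity $\varinjlim Q^n(D')=Q^n(E)$. A symmetric structure on the unbounded
complex $E$ is an infinite sequence of chains, so this identity is not formal.
We now prove Theorem \ref{C}, which shows that it can fail.

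Let $\F=\F_2$ and $G=GL_\infty(\F)$. This group is simple, being a union of
simple groups, and $H_i(G;\F)=0$ for $i>0$ by Quillen \cite[\S11]{Q}. Choose
$g,h\in G$ of orders $2$ and $3$. Let $R=\F[G]$, with augmentation ideal $J$.
The element $e=h+h^2\in J$ is idempotent, and $J=ReR$ because $h$ normally
generates $G$.

Put $\Lambda=\F[x,y]/(xy)$, $z=x+y$ and $\Lambda'=\Lambda[z^{-1}]$. As $z$ is
not a zero divisor, we have subrings
\[ A=\F\oplus(J\otimes_\F\Lambda)\ \subset\ A'=\F\oplus(J\otimes_\F\Lambda') \]
of $R\otimes_\F\Lambda'$. The involution inverts the elements of $G$ and
exchanges $x$ and $y$. Let $\sigma$ consist of right multiplication on $A$ by
the self-adjoint element $s=1-e+ez$, and take $\epsilon=1$.

\begin{lemma}
We have $B=A'$, and $A\to B$ is injective and stably flat.
\end{lemma}

\begin{proof}
In $A'$ the element $s$ has inverse $1-e+ez^{-1}$, so $A\to A'$ factors through $B$.

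An $R$-module $M$ with $\Tor_*^R(\F,M)=0$ satisfies $M=ReM$. It is thus a
quotient of a direct sum of copies of $Re$, and the kernel again has vanishing
$\Tor$. Now $\Tor_i^R(\F,J)=H_{i+1}(G;\F)=0$ for $i\geq0$, so $J$ has a
resolution by direct sums of copies of $Re$. Tensoring with $\Lambda$ resolves
$J\otimes\Lambda$ by direct sums of the projective $A$-module
$Re\otimes\Lambda=Ae$.

On $Ae$, multiplication by $z$ is right multiplication by $s$, which becomes
invertible over $B$. Hence $z$ acts bijectively on
$\Tor_*^A(B,J\otimes\Lambda)$. Passing to the direct limit over multiplication
by $z$ gives $\Tor_*^A(B,A'/A)=0$. Therefore $B\cong B\otimes_AA'=A'$, by Lemma
\ref{local}(ii), and $\Tor_i^A(B,A')=0$ for $i>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The element $g=1+(g-1)$ is a self-adjoint unit of $A$. Consider the nonsingular
symmetric form $(C,\phi)=\langle g\rangle\oplus\langle1\rangle$ on $C=A^2$. The
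element $a=x/z$ of $\Lambda'$ satisfies $a+\bar a=1$ and $a\bar a=0$. So the
unit $u=1+(g-1)a$ of $B$ satisfies $\bar uu=g$. Over $B$ the form is thus
$\langle1\rangle\oplus\langle1\rangle$, which has the diagonal as a lagrangian.
Hence its class lies in the kernel of $L^0(A)\to L^0_I(B)$.

Suppose that this class comes from $L^1(A,\sigma)$. Under either convention
there is then a Poincar\'e cobordism
\[ C\xrightarrow{\ f\ }D\xleftarrow{\ f'\ }Z \]
of finite complexes, from $(C,\phi)$ to some $(Z,\phi')$ with $Z_B\simeq0$.
Change rings along the map $A\to R$ given by $x,y\mapsto0$, keeping the same
notation. The composite $A\to R\to\F$ sends $s$ to $1$, so it factors through
$B$, and $\F\otimes_RZ\simeq0$. By duality over $\F$, the image of
\[ H^0(D;\F)\to H^0(C;\F)=\F^2 \]
is a lagrangian of $\langle1\rangle\oplus\langle1\rangle$. It must contain
$(1,1)$, the only nonzero isotropic vector.

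Let $EG$ be the simplicial set with $p$-simplices $G^{p+1}$. Then
$F=C_*(EG;\F)$ is a free resolution of $\F$ over $R$, with $F_0=R$, and
$[X,F]=H^0(X;\F)$ for finite $X$. So there is a chain map $w:D\to F$ with
\[ wf\simeq(1,1):R^2\to F_0,\qquad wf'\simeq0. \]
These maps and homotopies land in a skeleton $F'$ of $F$. The structures $\phi$
and $\phi'$ have the same image in $Q^0(D)$. Applying $w$, we find that
\begin{equation}\label{zero}
[1\otimes g+1\otimes1]=0\quad\text{in }Q^0(F').
\end{equation}

We contradict this by Smith theory. Let $Y=(EG\times EG)/G$, with the
involution $\tau$ exchanging the factors. The Eilenberg--Zilber shuffle map
gives a $\tau$-equivariant chain map $F\otimes_RF\to C_*(Y;\F)$, which takes
$F'\otimes_RF'$ into the chains of a skeleton $Y'$ of $Y$. The vertices
$v_g=[1,g]$ and $v_1=[1,1]$ are distinct and fixed by $\tau$. By \eqref{zero},
$v_g+v_1$ vanishes in the Tate hypercohomology of $C_*(Y';\F)$.

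Let $Y''\subset Y'$ be the fixed subcomplex. The quotient
$C_*(Y';\F)/C_*(Y'';\F)$ is a bounded complex of free $\F[\Z_2]$-modules, and
$\tau$ acts trivially on $Y''$. Hence
\[ \widehat H^0(\Z_2;C_*(Y';\F))\cong\widehat H^0(\Z_2;C_*(Y'';\F))
   =\bigoplus_pH_p(Y'';\F). \]
So $v_g$ and $v_1$ lie in the same component of $Y''$.

However, a fixed simplex $[\alpha,\beta]$ satisfies
$(\beta,\alpha)=\gamma(\alpha,\beta)$ for some $\gamma\in G$. If one of its
vertices is $v_1$, then $\alpha_i=\beta_i$ for some $i$. This forces
$\gamma=1$, so all its vertices are $v_1$. Thus $v_1$ is the only vertex in
its component, a contradiction.
\end{proof}

\end{document}
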